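# Signatures of the $A^2$ term in lossy multimode ultrastrong coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study any number of bosonic matter excitations ultrastrongly coupled to any number of cavity modes. For one mode of each kind, the Thomas-Reiche-Kuhn sum rule is known to imply that the two polaritons are equally populated in the bare vacuum. Further modes spoil this equality, and losses obscure it. We show that it is a special case of an exact balance law: the signed squeezing parameters of the bare vacuum add up to zero, for all mode numbers, frequencies and coupling strengths. If either the field or the matter has a single mode, the law becomes an identity between populations. In a single-mode cavity it also implies that the lowest polariton holds at most half of the excitations. The law can be tested in a quenching experiment with unknown, mode-dependent losses. It holds in the Coulomb, dipole and intermediate gauges, and we extend it to finite temperature and to electrostatic interactions.

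## I. Introduction

Light and matter are ultrastrongly coupled when their interaction rate is a sizeable fraction of their bare frequencies [1,2]. The ground state then differs from the bare vacuum, and a fast change of the coupling releases quantum vacuum radiation [3,4]. The coupling can now be switched within an optical cycle [5,6], and several experiments couple many modes at once [7,8].

The diamagnetic, or $A^2$, term is an essential part of this physics. Its strength is tied to the coupling constants by the Thomas-Reiche-Kuhn (TRK) sum rule, which decides whether a superradiant transition can occur [9–11]. Tufarelli, McEnery, Maier and Kim [12] found a parameter-free signature of the rule: for two coupled oscillators, the bare vacuum contains equal numbers of upper and lower polaritons, $n_U=n_L$. They also found that higher cavity harmonics and image charges generally destroy the equality. Their detection scheme neglects losses and thermal noise, and they asked whether a simple signature exists for larger numbers of modes.

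Later work has proposed detecting the $A^2$ term in circuits [13] and estimating it in the two-mode model when the losses are known [14]. The virtual photon population of dissipative systems has also been calculated [15]. Three exact multimode results are close to our subject. First, the sum rule makes the product of the polaritonic frequencies equal to that of the bare ones [11], which concerns the spectrum only. Second, a conserved charge forces excitations to appear in pairs in chiral models [16], but it does so for any strength of the $A^2$ term. Third, Brorsen [17] has shown that the ground-state fluctuations of the vector potential never exceed their vacuum value, for arbitrary matter in the dipole approximation. To our knowledge, no multimode counterpart of $n_U=n_L$ has been given.

Here we derive one, and show that testing it requires no knowledge of the losses. Section II presents the balance law and its consequences for the populations. Section III treats the quenching experiment with losses. Section IV covers electrostatic terms, other gauges and finite temperature, and Section V concludes. The longer proofs are in three appendixes.

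## II. Multimode Model

We consider $N_a$ cavity modes and $N_b$ matter modes, with $N=N_a+N_b$ and Hamiltonian ($\hbar=1$)

$$
\begin{aligned}
H={}&\sum_k\omega_{a,k}\hat a_k^\dagger\hat a_k+\sum_l\omega_{b,l}\hat b_l^\dagger\hat b_l+\sum_{l,k}\Lambda_{lk}(\hat b_l+\hat b_l^\dagger)(\hat a_k+\hat a_k^\dagger)\\
&+\sum_{k,n}D_{kn}(\hat a_k+\hat a_k^\dagger)(\hat a_n+\hat a_n^\dagger).
\end{aligned}\tag{1}
$$

The matrix $\Lambda$ is real, and $D$ is real and symmetric. This Hopfield model [18] is derived from minimal coupling in Sec. IV of Ref. [12]. Let $\Omega_a,\Omega_b$ be the diagonal matrices of bare frequencies, and let $\Omega_0=\Omega_a\oplus\Omega_b$. The sum rule states that

$$
\delta D\equiv D-\Lambda^\intercal\Omega_b^{-1}\Lambda=0. \tag{2}
$$

We leave $\delta D$ free, since it is the quantity to be tested.

A *dark mode* is an eigenvector $v$ of $\Omega_b$ with $\Lambda^\intercal v=0$, or an eigenvector $v$ of $\Omega_a$ with $\Lambda v=0$. Under the sum rule such modes decouple and stay empty, and we assume that they have been removed.

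Collect the annihilation operators in a vector $\hat c$, and set $\hat x=(\hat c+\hat c^\dagger)/\sqrt2$ and $\hat y=-i(\hat c-\hat c^\dagger)/\sqrt2$. Up to a constant,

$$
H=\tfrac12\hat x^\intercal V\hat x+\tfrac12\hat y^\intercal T\hat y,\qquad
V=\begin{pmatrix}\Omega_a+4D&2\Lambda^\intercal\\2\Lambda&\Omega_b\end{pmatrix},\qquad T=\Omega_0. \tag{3}
$$

We assume stability, $V>0$, which is automatic when $\delta D=0$. There is then a real invertible matrix $F$ such that (Appendix A)

$$
V=F^\intercal\Omega F,\qquad T=F^{-1}\Omega F^{-\intercal}. \tag{4}
$$

Here $\Omega$ is the diagonal matrix of polaritonic frequencies $\omega_k$, the lowest and highest of which we call $\omega_L$ and $\omega_U$. The polaritonic operators are $\hat p=(F\hat x+iF^{-\intercal}\hat y)/\sqrt2$.

### A. A signature of the $A^2$ term for any number of modes

Define a real symmetric matrix $R$ by $e^{2R}=FF^\intercal$. In the bare vacuum, $\langle\hat x_i\hat x_j\rangle=\langle\hat y_i\hat y_j\rangle=\delta_{ij}/2$ and $\langle\hat x_i\hat y_j\rangle=i\delta_{ij}/2$. The moments $\mathcal N_{kl}=\langle\hat p_k^\dagger\hat p_l\rangle$ and $\mathcal M_{kl}=\langle\hat p_k\hat p_l\rangle$ are therefore

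$$
\mathcal N=\sinh^2R,\qquad \mathcal M=\sinh R\,\cosh R. \tag{5}
$$

The eigenvectors of $R$ define independently squeezed superpositions of polaritons, as in the Bloch-Messiah reduction [19,20]. Its eigenvalues $r_j$ are the squeezing parameters. We keep their signs, which record which quadrature is squeezed.

Two sets of populations will appear. The *polariton populations* $n_k$ are the diagonal entries of $\mathcal N$. The *natural populations* $\nu_j=\sinh^2r_j$ are its eigenvalues, ordered as $\nu_1\ge\nu_2\ge\dots$. The two sets have the same sum.

Our basic identity is

$$
\sum_{j=1}^N r_j=\tfrac14\ln\det\!\left(1+4\Omega_a^{-1}\delta D\right). \tag{6}
$$

To prove it, take determinants in Eq. (4) and use $(\det F)^2=e^{2\sum_jr_j}$:

$$
\det V=e^{2\sum_jr_j}\det\Omega,\qquad \det T=e^{-2\sum_jr_j}\det\Omega. \tag{7}
$$

The Schur complement of $\Omega_b$ in $V$ is $\Omega_a+4\delta D$, so that

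$$
\det V=\det\Omega_0\,\det\!\left(1+4\Omega_a^{-1}\delta D\right). \tag{8}
$$

Multiplying the two relations in Eq. (7) gives the known product rule for the frequencies [11,12]. Dividing them gives Eq. (6). In particular, we obtain the *balance law*

$$
\delta D=0\quad\Longrightarrow\quad\sum_{j=1}^Nr_j=0. \tag{9}
$$

No frequency or coupling constant appears in it. It holds exactly in the multimode Fabry-Perot model of Ref. [12], where $n_U=n_L$ fails.

For a single-mode cavity, the right side of Eq. (6) is strictly increasing in $D$. The balance law is then *equivalent* to the sum rule, and any imbalance measures $\delta D$. The equality $n_U=n_L$ lacks this property, since for some detunings it also holds at other values of $D$ (Appendix B of Ref. [12]). With several cavity modes the equivalence persists whenever $\delta D$ is semidefinite, for example when the $A^2$ term is rescaled by a common factor.

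For $N=2$, Eq. (9) gives $r_1=-r_2$. Then $\mathcal N$ is a multiple of the identity, and we recover $n_U=n_L$.

### B. Consequences for the populations

We assume $\delta D=0$ throughout this subsection. Populations determine only the magnitudes $|r_j|$, so we need to know the signs in advance. Appendix B shows that, at any coupling strength, *exactly $N_a$ of the $r_j$ are positive and exactly $N_b$ are negative.*

Suppose now that $N_a=1$ or $N_b=1$, the other number being arbitrary. One squeezing parameter then differs in sign from all the others. By Eq. (9), its magnitude equals the sum of theirs. Hence

$$
\operatorname{arsinh}\sqrt{\nu_1}=\sum_{j=2}^N\operatorname{arsinh}\sqrt{\nu_j}. \tag{10}
$$

This identity between populations is the exact multimode form of $n_U=n_L$. Together with Eq. (9), it is our central result.

Equation (10) gives $\nu_1>\nu_2$ whenever $N\ge3$, but the difference can be bounded independently of $N$. Define

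$$
\rho=\left(\frac{\sqrt{\omega_U}-\sqrt{\omega_L}}{\sqrt{\omega_U}+\sqrt{\omega_L}}\right)^2 .
$$

Under the same hypothesis, Appendix C proves that

$$
\nu_j\le\rho^{2(j-2)}\nu_1\quad(j\ge2),\qquad
\sqrt{\frac{\nu_2}{\nu_1}}\ \ge\ 1-\frac{\rho}{1-\rho}\sqrt{1+\nu_1}. \tag{11}
$$

For example, let the polaritonic spectrum span at most an octave, so that $\rho\le(3-2\sqrt2)^2\simeq0.029$, and let $\nu_1\le0.1$. Then $\nu_2\ge0.93\,\nu_1$, and all remaining natural modes together hold less than $10^{-3}\nu_1$. However many spectral lines there are, almost all excitations are shared nearly equally by two natural modes.

By comparison, two resonant oscillators with $\Lambda=0.2\,\omega_b$ and $D=0$ have $r_j=\frac14\ln(1\pm0.4)$, which gives $\nu_2\simeq0.43\,\nu_1$.

There is also a constraint on the polariton populations themselves. For $N_a=1$ and any $N_b$, Appendix C shows that

$$
n_L\ \le\ \sum_{k\ne L}n_k, \tag{12}
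$$

with equality if and only if $N_b=1$. Thus the lowest polariton of a single-mode cavity never holds more than half of the excitations, and the result of Ref. [12] is the case of equality. Without the $A^2$ term, Eq. (12) fails already for two modes [12].

## III. Detecting $A^2$ via lossy vacuum emission

Consider the quench proposed in Ref. [12]: the coupling is switched on suddenly, and the polaritons contained in the bare vacuum then decay. If some of them are absorbed or missed, the detected populations are no longer the $n_k$, and even the two-mode equality is hidden. We now show that the $|r_j|$ can be recovered without knowing the losses.

We use the damping model of Ref. [12], with the rotating wave approximation made in the polaritonic basis, but allow any number of reservoirs $\mu$:

$$
H_{\sf tot}=\sum_k\omega_k\hat p_k^\dagger\hat p_k+\sum_\mu\int d\omega\,\Big[\omega\,\hat\alpha^\dagger_{\mu\omega}\hat\alpha_{\mu\omega}+\sum_k\big(J_{\mu k}(\omega)\hat\alpha^\dagger_{\mu\omega}\hat p_k+{\sf H.c.}\big)\Big]. \tag{13}
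$$

The reservoirs start in their vacuum and may describe output ports, mirror absorption or matter losses. The functions $J_{\mu k}$ are arbitrary, so the decay may be non-Markovian and the lines may overlap.

The Heisenberg equations are linear and involve annihilation operators only. The same is true of any passive optics placed before the detector. Any $N$ detected modes can therefore be written as

$$
\hat f=E\,\hat p(0)+\hat v, \tag{14}
$$

where $\hat v$ is a linear combination of annihilation operators of vacuum modes. The complex $N\times N$ matrix $E$ is unknown. We assume only that it is invertible, meaning that no superposition of polaritons escapes detection altogether.

The operators $\hat v$ do not contribute to normally ordered moments. The measured matrices $(\mathcal N_f)_{kl}=\langle\hat f_k^\dagger\hat f_l\rangle$ and $(\mathcal M_f)_{kl}=\langle\hat f_k\hat f_l\rangle$ are thus

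$$
\mathcal N_f=E^*\mathcal N E^\intercal,\qquad \mathcal M_f=E\mathcal M E^\intercal, \tag{15}
$$

where the star denotes entrywise conjugation. Under the sum rule no $r_j$ vanishes, so a singular $\mathcal M_f$ would already refute the rule. Otherwise we can form $C=\mathcal N_f\mathcal M_f^{-1}$, and Eq. (5) gives

$$
C=E^*(\tanh R)\,E^{-1},\qquad C^*C=E\,(\tanh^2R)\,E^{-1}. \tag{16}
$$

*The eigenvalues of $C^*C$ are $\nu_j/(1+\nu_j)$, whatever the losses, phase shifts and mode mixing.* Equations (10) and (11) can therefore be tested from second moments of the detected field. The losses affect only the number of repetitions needed.

If $E$ is real, the signs are available too. Since $\mathcal M\pm\mathcal N=e^{\pm R}\sinh R$, the factors $\det E$ cancel in the ratio

$$
\frac{\det(\mathcal M_f+\mathcal N_f)}{\det(\mathcal M_f-\mathcal N_f)}=e^{2\sum_jr_j}. \tag{17}
$$

For all $N_a$ and $N_b$, the sum rule predicts that these two determinants are equal.

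For spectrally resolved lines this test needs no phase calibration either. In that case $E={\sf diag}(\sqrt{\eta_k}\,e^{i\phi_k})$, with unknown efficiencies $\eta_k$. Choose the phases of the detected modes so that $\mathcal M_f$ is real. If no entry of $\mathcal M_f$ vanishes, this forces $\phi_k+\phi_l\in\pi\mathbb Z$ for all $k,l$, so $E$ is either real or purely imaginary. The second possibility inverts the ratio (17), which does not affect whether it equals one.

For two resolved lines there is a version that uses photon counting alone. By Wick's theorem, the normalized intensity correlation of line $k$ is $g^{(2)}_k=2+\mathcal M_{kk}^2/n_k^2$, independently of $\eta_k$. The balance law gives $n_U=n_L$ and ${\sf Tr}\,\mathcal M=0$, and hence $g^{(2)}_U=g^{(2)}_L$.

The transformation rule (15) is standard, as is the loss independence of the ratio $\mathcal N/|\mathcal M|$ for one mode. Loss-insensitive probes of multimode squeezing were developed in Ref. [21]. Reference [22] uses the same rule to show that losses of full rank preserve the number of squeezed quadratures. Equation (16) recovers the magnitudes as well, because the state before the losses is pure.

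## IV. Extensions of the model

### A. Electrostatic interactions

Image charges and dipole-dipole forces add a term quadratic in the dipole moments [12]. We allow its general form,

$$
\sum_{l,m}u_{lm}\,[i(\hat b_l-\hat b_l^\dagger)][i(\hat b_m-\hat b_m^\dagger)], \tag{18}
$$

with $u$ real and symmetric, switched on together with the coupling. The only change in Eq. (3) is that $T=\Omega_a\oplus(\Omega_b+4u)$, which we assume positive. Let $\Pi=\det\Omega/\det\Omega_0$ be the product of the polaritonic frequencies divided by that of the bare ones. Equations (7) and (8) now give

$$
\Pi\,e^{2\sum_jr_j}=\det\!\left(1+4\Omega_a^{-1}\delta D\right),\qquad
\Pi\,e^{-2\sum_jr_j}=\det\!\left(1+4\Omega_b^{-1}u\right). \tag{19}
$$

The frequency product alone cannot distinguish a deficit of the $A^2$ term from an electrostatic shift, because $\Pi^2$ is the product of the two determinants. The vacuum radiation separates them. In particular, the sum rule implies

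$$
\sum_jr_j=-\tfrac12\ln\Pi\qquad\text{for every }u. \tag{20}
$$

The right side is obtained from spectroscopy. The left side follows from Eq. (17), provided $\mathcal M_f$ is invertible and a phase reference fixes the overall sign.

### B. Other gauges and other quenches

A sudden switch describes different physical processes in different gauges [23]. The gauges between the Coulomb gauge ($\alpha=0$) and the dipole gauge ($\alpha=1$) [23,24] are obtained by substituting $\hat x\to L_\alpha\hat x$ and $\hat y\to L_\alpha^{-\intercal}\hat y$ in Eq. (3), where

$$
L_\alpha=\begin{pmatrix}1&0\\-\alpha\Gamma&1\end{pmatrix},\qquad\Gamma=2\Omega_b^{-1}\Lambda. \tag{21}
$$

This replaces $F$ by $FL_\alpha$. The individual $r_j$ change, but their sum does not, since $\det L_\alpha=1$. Hence Eqs. (6), (9) and (19) hold for every $\alpha$. For $u=0$ the count of signs is also unchanged (Appendix B), so Eq. (10) holds for every $\alpha$ as well.

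Likewise, for a quench from the ground state of another Hamiltonian of the form (3), with matrix $F_0$, one replaces $F$ by $FF_0^{-1}$. If both Hamiltonians obey the sum rule and $u=0$, then $|\det F|=|\det F_0|=1$. Equation (9) therefore also applies to switching off and to partial switching.

### C. Finite temperature

In a thermal state of the bare modes, $\langle\hat x\hat x^\intercal\rangle=\langle\hat y\hat y^\intercal\rangle=S$, where $S={\sf diag}(\bar n_j+\frac12)$. Let $E$ be real, and let $\hat v$ in Eq. (14) now carry arbitrary noise uncorrelated with the initial state. The covariance matrices of the two sets of detected quadratures are

$$
\Sigma_X=EFSF^\intercal E^\intercal+\Xi_X,\qquad \Sigma_Y=EF^{-\intercal}SF^{-1}E^\intercal+\Xi_Y,
$$

where $\Xi_X,\Xi_Y$ are the noise contributions. Repeat the quench at two initial temperatures, keeping $E$ and the noise fixed, and subtract the results. The difference $\Delta S$ is invertible, so

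$$
\frac{\det\Delta\Sigma_X}{\det\Delta\Sigma_Y}=(\det F)^4=e^{4\sum_jr_j}. \tag{22}
$$

Neither temperature has to be known.

## V. Discussion and Conclusions

The equal population of two polaritons is the simplest instance of a balance between squeezing parameters, which the TRK sum rule imposes on any number of coupled oscillators. When the field or the matter has a single mode, this balance is an exact identity between natural populations. It can be tested without knowing the losses, and in combination with spectroscopy it separates the $A^2$ term from electrostatic effects. This answers the question of Ref. [12] on signatures in models with many modes.

Our derivations assume harmonic matter, real couplings and sudden switching. The bounds (11) and (12) refer to the Coulomb gauge with $u=0$. With several cavity modes the balance law tests one scalar function of $\delta D$, so deviations of opposite sign could cancel. We have not addressed the other part of the question in Ref. [12], which concerns strongly anharmonic matter. The bound of Ref. [17] shows that one ingredient of our argument survives there, and it is an open problem whether Eq. (10) does so as an inequality.

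## Appendix A: Diagonalization and duality

Write $T^{1/2}VT^{1/2}=O^\intercal\Omega^2O$ with $O$ orthogonal. Then

$$
F=\Omega^{1/2}O\,T^{-1/2} \tag{A1}
$$

satisfies Eq. (4) by substitution. The operators $F\hat x$ and $F^{-\intercal}\hat y$ are canonically conjugate, and $H=\sum_k\omega_k\hat p_k^\dagger\hat p_k$ up to a constant.

In the rest of the appendixes we take $\delta D=0$ and $T=\Omega_0$. Then $L_1^\intercal VL_1=\Omega_0$, so that $V>0$ and

$$
V^{-1}=L_1\Omega_0^{-1}L_1^\intercal=\begin{pmatrix}\Omega_a^{-1}&-\Omega_a^{-1}\Gamma^\intercal\\-\Gamma\Omega_a^{-1}&\Omega_b^{-1}+\Gamma\Omega_a^{-1}\Gamma^\intercal\end{pmatrix}. \tag{A2}
$$

After exchanging the two blocks, the pair $(V^{-1},\Omega_0^{-1})$ again has the form (3), with

$$
\Omega_a'=\Omega_b^{-1},\qquad\Omega_b'=\Omega_a^{-1},\qquad\Lambda'=-\Omega_a^{-1}\Lambda^\intercal\Omega_b^{-1}.
$$

This *dual model* obeys the sum rule, because $4D'=\Gamma\Omega_a^{-1}\Gamma^\intercal=4\Lambda'^\intercal\Omega_b'^{-1}\Lambda'$. It has no dark modes, since one would also be dark in the original model. Inverting Eq. (4) gives $\Omega'=\Omega^{-1}$ and $F'=F^{-\intercal}$, so $R'=-R$. Duality thus exchanges light and matter and reverses all signs, while preserving the populations and $\rho$.

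We also note that all bare frequencies lie in $[\omega_L,\omega_U]$. Each $\omega_{b,l}^2$ is a diagonal entry of $\Omega_0^{1/2}V\Omega_0^{1/2}$, whose eigenvalues are the $\omega_k^2$. The claim for the $\omega_{a,k}$ follows by duality.

## Appendix B: Signs of the squeezing parameters

The positive matrix $W=F^\intercal F$ has the same eigenvalues $e^{2r_j}$ as $FF^\intercal$. By Eq. (4) it satisfies $W\Omega_0W=V$. The matter block of this equation reads

$$
W_{bb}\Omega_bW_{bb}+W_{ab}^\intercal\Omega_aW_{ab}=\Omega_b. \tag{B1}
$$

If $W_{bb}v=\mu v$, it follows that

$$
(1-\mu^2)\,v^\intercal\Omega_bv=(W_{ab}v)^\intercal\Omega_a(W_{ab}v)\ge0, \tag{B2}
$$

so $\mu\le1$.

Suppose that $\mu=1$ occurs, with eigenspace $\mathcal S$. For $v\in\mathcal S$, Eq. (B2) gives $W_{ab}v=0$, so $W$ fixes the vector $(0,v)$. Applying Eq. (B1) to $v$ gives $W_{bb}\Omega_bv=\Omega_bv$. Thus $\mathcal S$ is invariant under $\Omega_b$, and contains an eigenvector $v$ of $\Omega_b$ with some eigenvalue $\omega$. For this vector,

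$$
V(0,v)=W\Omega_0W(0,v)=\omega\,(0,v).
$$

The cavity component of this equation is $\Lambda^\intercal v=0$. Then $v$ is dark, contrary to our assumption.

We conclude that $W_{bb}<1$. The same argument applies to the dual model, where $W'=W^{-1}$. Hence

$$
W_{bb}<1,\qquad (W^{-1})_{aa}<1. \tag{B3}
$$

By the min-max principle, $W$ has at least $N_b$ eigenvalues below one and at least $N_a$ above one. These exhaust its spectrum, which proves the count of signs.

In the gauge $\alpha$, $W$ becomes $L_\alpha^\intercal WL_\alpha$. The matrix $L_\alpha$ fixes the vectors $(0,v)$, and $L_\alpha^{-\intercal}$ fixes the vectors $(v,0)$. Both blocks in Eq. (B3) are therefore unchanged, and so is the count.

Since $W^{-1}/2$ is the ground-state covariance matrix of $\hat x$, the second inequality in Eq. (B3) says that the vector potential is squeezed. It is the strict, harmonic case of the bound in Ref. [17].

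## Appendix C: Bounds on the populations

By duality it suffices to prove Eq. (11) for $N_a=1$, which is also the hypothesis of Eq. (12). We may then take $r_1>0$ and $r_j<0$ for $j\ge2$, with $r_1=\sum_{j\ge2}|r_j|$.

**Proof of Eq. (11).** We use the fact that solutions of Sylvester equations with a low-rank right side have rapidly decaying singular values, an argument taken from numerical linear algebra [25]. Let $\sigma_j$ denote the $j$th largest singular value. We need two standard inequalities [26]:

- If $A-B$ has rank at most one, then $\sigma_{j+1}(A)\le\sigma_j(B)$.
- For any $P$ and $Q$, $\sigma_j(PAQ)\le\|P\|\,\|Q\|\,\sigma_j(A)$.

Let $\beta=(F-F^{-\intercal})/2$. Then $\mathcal N=\beta\beta^\intercal$, so $\sigma_j(\beta)=\sqrt{\nu_j}$. Equation (4) gives $\Omega F=F^{-\intercal}V$ and $F\Omega_0=\Omega F^{-\intercal}$, and therefore

$$
\Omega\beta+\beta\Omega_0=\tfrac12F^{-\intercal}(V-\Omega_0). \tag{C1}
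$$

Let $P_b$ be the projector on the matter coordinates, and set $B=\beta P_b$. The matrix $(V-\Omega_0)P_b$ has only one nonzero row. Since $P_b$ commutes with $\Omega_0$, the matrix $\Omega B+B\Omega_0$ has rank at most one.

Put $s=\sqrt{\omega_L\omega_U}$ and $q(z)=(z-s)/(z+s)$. The identity

$$
(\Omega+s)B(\Omega_0+s)-(\Omega-s)B(\Omega_0-s)=2s\,(\Omega B+B\Omega_0) \tag{C2}
$$

shows that $B-q(\Omega)\,B\,q(\Omega_0)$ has rank at most one. On $[\omega_L,\omega_U]$, which contains the spectra of $\Omega$ and $\Omega_0$, we have $|q|\le\sqrt\rho$. Hence $\sigma_{j+1}(B)\le\rho\,\sigma_j(B)$.

The matrix $\beta-B$ also has rank at most one, so for $j\ge2$

$$
\sqrt{\nu_j}\le\sigma_{j-1}(B)\le\rho^{j-2}\sigma_1(B)\le\rho^{j-2}\sqrt{\nu_1}. \tag{C3}
$$

This is the first bound. The balance law and $|r_j|\le\sqrt{\nu_j}$ then give

$$
r_1-|r_2|=\sum_{j\ge3}|r_j|\le\frac{\rho}{1-\rho}\sqrt{\nu_1}. \tag{C4}
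$$

By the mean value theorem, $\sqrt{\nu_1}-\sqrt{\nu_2}\le(r_1-|r_2|)\cosh r_1$. Since $\cosh r_1=\sqrt{1+\nu_1}$, the second bound follows.

**Proof of Eq. (12).** Let $K=e^{2R}$. By Eq. (A1), $K=\Omega^{1/2}O\Omega_0^{-1}O^\intercal\Omega^{1/2}$. No bare frequency lies below $\omega_L$, so

$$
K_{LL}=\omega_L\,(O\Omega_0^{-1}O^\intercal)_{LL}\le1. \tag{C5}
$$

The largest and smallest eigenvalues of $K$ are $\kappa_+=e^{2r_1}$ and $\kappa_-=e^{-2|r_2|}$. Since $r_1\ge|r_2|$, we have $\kappa_+\kappa_-\ge1$.

As in the usual proof of the Kantorovich inequality, $(\kappa_+-K)(K-\kappa_-)K^{-1}\ge0$ implies

$$
K^{-1}\le\frac1{\kappa_+}+\frac1{\kappa_-}-\frac{K}{\kappa_+\kappa_-}. \tag{C6}
$$

Equation (5) gives $4n_L=K_{LL}+(K^{-1})_{LL}-2$. Therefore

$$
\begin{aligned}
4n_L&\le K_{LL}\Big(1-\frac1{\kappa_+\kappa_-}\Big)+\frac1{\kappa_+}+\frac1{\kappa_-}-2\\
&\le\Big(\frac1{\kappa_-}-1\Big)\Big(1-\frac1{\kappa_+}\Big)=4\,e^{|r_2|-r_1}\sqrt{\nu_1\nu_2}.
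\end{aligned}\tag{C7}
$$

The second step uses Eq. (C5) and the fact that the coefficient of $K_{LL}$ is nonnegative. It follows that

$$
n_L\le\sqrt{\nu_1\nu_2}\le\tfrac12(\nu_1+\nu_2)\le\tfrac12\sum_kn_k, \tag{C8}
$$

which is Eq. (12). If $N_b\ge2$, then $\nu_3>0$ by Appendix B, and the last inequality is strict. If $N_b=1$, then $n_L=n_U$ and equality holds.
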